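# A short proof of the limit theorem for a reducible three-color urn model

Claude

*Autonomous unpublished manuscript*

Bose, Dasgupta and Maulik found the asymptotic behavior of a three-color urn with a block triangular replacement matrix and one dominant color. Its weak limits are variance mixtures of normal distributions. We give a short, self-contained proof of their theorem. The two non-dominant colors form an irreducible two-color urn observed along an independent clock. The clock is handled by one gamma function identity, and the two-color urn by comparing its draws with i.i.d. draws. No martingale central limit theorem, branching process or earlier urn theorem is needed.

## 1. Introduction

An urn holds balls of $K$ colors, in amounts that may be any non-negative real numbers. Its composition after $n$ trials is a row vector $\boldsymbol C_n$, and $\boldsymbol C_0$ is a given probability vector. At trial $n+1$, color $i$ is drawn with probability $C_{n,i}/(n+1)$, and the $i$th row of a fixed stochastic matrix $R$ is added to the urn.

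We write $\boldsymbol 1$ for a column of ones, $\boldsymbol\xi^2$ for the coordinatewise square of $\boldsymbol\xi$, and $\mathcal F_n$ for the $\sigma$-field of the first $n$ trials. For a random variable $U\ge0$, the symbol $N(0,\sigma^2U)$ denotes the law of $\sigma\sqrt U Z$, where $Z$ is standard normal and independent of $U$.

In Section 2, we treat two kinds of two-color urns. The first has an irreducible replacement matrix. The second has the triangular matrix

$$
\begin{pmatrix}s&1-s\\0&1\end{pmatrix},\qquad 0<s<1. \tag{1}
$$

The results are known: see [1, 9] for the first kind and [10] for the second. We prove all that we use.

In Section 3, the colors are white, black and green, $\boldsymbol C_n=(W_n,B_n,G_n)$, and

$$
R=\begin{pmatrix}sQ&(1-s)\boldsymbol 1\\ \boldsymbol 0'&1\end{pmatrix}, \tag{2}
$$

where $0<s<1$ and $Q$ is a $2\times2$ irreducible stochastic matrix. We prove the main theorem of Bose, Dasgupta and Maulik [3, Theorem 3.1]. Their proof relies on the irreducible two-color theory, on Gouet's strong law [6], and on Janson's branching process analysis [10] for the positivity of a limit. It obtains the weak laws from approximate recursions and the martingale central limit theorem with random limiting variance [7].

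Our starting point is in [3]: the total of white and black evolves according to (1), and at non-green draws the pair evolves according to $Q$. There, this is used for strong laws. We use the further fact that these two urns are *independent*, which is analogous to the classical aggregation property of Pólya's urn. The variance mixture then comes from substituting an independent index into an ordinary normal limit.

Among later papers, the closest are [4] and [2]. Dasgupta and Maulik [4] prove strong laws for general balanced matrices and simplify earlier arguments by Kronecker's lemma, as we do in Lemma 2.1(i). Bercu [2] obtains the mixed normal limits, by martingale limit theorems, for the elephant random walk with stops, which corresponds to a symmetric $Q$. The gamma function martingales in Proposition 2.2 are also known. Their integer-order moment identity appears in [2], and such martingales are familiar from preferential attachment [11, 8]. Coupling through common uniform variables is a standard device. Our contribution is the proof obtained by combining these ideas.

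In Section 4, which is not needed for the main theorem, we show that the same tools give the other two theorems of [3], on three-color urns with two dominant colors.

Besides the convergence of $L^2$-bounded martingales, we use two textbook results (see [5]).

* *Kronecker's lemma.* If $0<b_k\uparrow\infty$ and $\sum x_j$ converges, then $b_k^{-1}\sum_{j\le k}b_jx_j\to0$.
* *Lindeberg's theorem for weighted sums.* Let $\eta_j$ be bounded i.i.d. variables with mean $0$ and variance $\sigma^2$, let $w_j$ be constants, and put $v_k=\sum_{j\le k}w_j^2$. If $\max_{j\le k}w_j^2/v_k\to0$, then $v_k^{-1/2}\sum_{j\le k}w_j\eta_j\Rightarrow N(0,\sigma^2)$.

## 2. Two-color urn models

The relation $\Gamma(x+r)/\Gamma(x)\sim x^r$, as $x\to\infty$, gives

$$
\Pi_n(r):=\prod_{j=1}^{n}\Bigl(1+\frac rj\Bigr)\sim\frac{n^r}{\Gamma(1+r)},\qquad r>-1. \tag{3}
$$

We begin with the noise in an urn $\{\boldsymbol Y_k\}$ having a stochastic replacement matrix and any initial total $c>0$. Let $\boldsymbol p_k=\boldsymbol Y_k/(k+c)$, and let $\boldsymbol\chi_k$ be the unit row vector indicating the $k$th color drawn, so that its conditional mean is $\boldsymbol p_{k-1}$. Given a column vector $\boldsymbol u$ and $-1\le\lambda<1$, put, for $k\geq1$,

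$$
D_k=(\boldsymbol\chi_k-\boldsymbol p_{k-1})\boldsymbol u,\qquad
\gamma_k=\prod_{j=1}^{k-1}\Bigl(1+\frac{\lambda}{j+c}\Bigr),\qquad
M_k=\sum_{j=2}^k\frac{D_j}{\gamma_j}.
$$

The $D_k$ are bounded martingale differences, and $\gamma_k\sim\kappa k^\lambda$ for some $\kappa>0$. Finally, set

$$
h(k)=\begin{cases}k/(1-2\lambda),&\lambda<1/2,\\ k\log k,&\lambda=1/2.\end{cases}
$$

**Lemma 2.1.** *For any number of colors, the following hold.*

(i) *$\gamma_kM_k/k\to0$ almost surely.*

(ii) *If $\lambda>1/2$, then $\{M_k\}$ is an $L^2$-bounded martingale.*

(iii) *If $\lambda\le1/2$ and $\boldsymbol p_k\to\boldsymbol\pi$ almost surely, where $\boldsymbol\pi$ is non-random and $\boldsymbol\pi\boldsymbol u=0$, then $\gamma_kM_k/\sqrt{h(k)}\Rightarrow N(0,\boldsymbol\pi\boldsymbol u^2)$.*

**Proof.** The series $\sum D_j/(j+c)$ is an $L^2$-bounded martingale, so it converges almost surely. Since $\lambda<1$, the sequence $(k+c)/\gamma_k$ increases to infinity, and Kronecker's lemma gives (i). Part (ii) holds because $\sum\gamma_j^{-2}<\infty$.

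For (iii), generate the draws from i.i.d. uniform variables $\omega_j$: cut $[0,1)$ into consecutive intervals whose lengths are the coordinates of $\boldsymbol p_{j-1}$, and let $\boldsymbol\chi_j$ indicate the interval containing $\omega_j$. Define $\boldsymbol\chi_j^*$ from the same $\omega_j$, with $\boldsymbol\pi$ in place of $\boldsymbol p_{j-1}$. The $\boldsymbol\chi_j^*$ are i.i.d., and the two draws can differ only if $\omega_j$ falls between two corresponding cut points. Hence

$$
P(\boldsymbol\chi_j\ne\boldsymbol\chi_j^*)\le K\,E\|\boldsymbol p_{j-1}-\boldsymbol\pi\|_1\to0.
$$

Now $D_j-\boldsymbol\chi_j^*\boldsymbol u$ equals $(\boldsymbol\chi_j-\boldsymbol\chi_j^*)\boldsymbol u$ minus its conditional mean given $\omega_1,\dots,\omega_{j-1}$. These variables are therefore orthogonal, and their second moments tend to zero. Since $v_k:=\sum_{j=2}^k\gamma_j^{-2}\to\infty$, we get

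$$
E\Bigl[\Bigl(M_k-\sum_{j=2}^k\frac{\boldsymbol\chi_j^*\boldsymbol u}{\gamma_j}\Bigr)^2\Bigr]
=\sum_{j=2}^k\frac{E[(D_j-\boldsymbol\chi_j^*\boldsymbol u)^2]}{\gamma_j^2}=o(v_k). \tag{4}
$$

From $\gamma_k\sim\kappa k^\lambda$, we have $\gamma_k^2v_k\sim h(k)$ and $\max_{j\le k}\gamma_j^{-2}=O(1+\gamma_k^{-2})=o(v_k)$. So Lindeberg's theorem applies to the weighted i.i.d. sum in (4). It follows that $M_k/\sqrt{v_k}\Rightarrow N(0,\boldsymbol\pi\boldsymbol u^2)$, which is (iii). $\square$

Now let $Q$ be a $2\times2$ irreducible stochastic matrix, with off-diagonal entries $\alpha,\beta\in(0,1]$. Its non-principal eigenvalue is $\lambda=1-\alpha-\beta\in[-1,1)$, with eigenvector $\boldsymbol\xi$ proportional to $(\alpha,-\beta)'$. Its stationary distribution is $\boldsymbol\pi_Q=(\beta,\alpha)/(\alpha+\beta)$. In particular, $\boldsymbol\pi_Q\boldsymbol\xi=0$, and the coordinates of $\boldsymbol\xi$ are non-zero and of opposite signs.

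**Proposition 2.1.** *Let $\{\boldsymbol Y_k\}$ have replacement matrix $Q$ and initial total $c>0$.*

(i) *$\boldsymbol p_k\to\boldsymbol\pi_Q$ almost surely.*

(ii) *If $\lambda\le1/2$, then $\boldsymbol Y_k\boldsymbol\xi/\sqrt{h(k)}\Rightarrow N(0,\lambda^2\boldsymbol\pi_Q\boldsymbol\xi^2)$.*

(iii) *If $\lambda>1/2$, then $\boldsymbol Y_k\boldsymbol\xi/k^\lambda$ has an almost sure limit $L$, and $E[(\boldsymbol Y_k\boldsymbol\xi)^2]\le A(k+c)^{2\lambda}$ for a constant $A$ and all $k\ge0$.*

**Proof.** Take $\boldsymbol u=Q\boldsymbol\xi=\lambda\boldsymbol\xi$. Then

$$
\boldsymbol Y_k\boldsymbol\xi=\boldsymbol Y_{k-1}\boldsymbol\xi+\boldsymbol\chi_k\boldsymbol u
=\Bigl(1+\frac{\lambda}{k-1+c}\Bigr)\boldsymbol Y_{k-1}\boldsymbol\xi+D_k,
$$

and hence

$$
\boldsymbol Y_k\boldsymbol\xi=\gamma_k(\boldsymbol Y_1\boldsymbol\xi+M_k),\qquad k\ge1. \tag{5}
$$

By Lemma 2.1(i), $\boldsymbol p_k\boldsymbol\xi\to0=\boldsymbol\pi_Q\boldsymbol\xi$ almost surely. Also $\boldsymbol p_k\boldsymbol1=\boldsymbol\pi_Q\boldsymbol1$, and $\boldsymbol1,\boldsymbol\xi$ form a basis. This proves (i). Part (ii) follows from (5) and Lemma 2.1(iii), since $\gamma_k=o(\sqrt{h(k)})$. Part (iii) follows from (5) and Lemma 2.1(ii). $\square$

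We turn to the triangular urn, which will serve as the clock.

**Proposition 2.2.** *In the urn with replacement matrix (1) and initial total $1$, let $T_n$ be the amount of the first color, with $T_0>0$. Then*

$$
E[T_n^r]=O(n^{rs})\qquad\text{for every real } r>-T_0/s. \tag{6}
$$

*Moreover, $T_n/n^s$ converges almost surely and in $L^2$ to a non-degenerate, almost surely positive random variable $U$, with $E[U]=T_0/\Gamma(1+s)$.*

**Proof.** Put $X_n=T_n/s$ and $c=T_0/s$. At trial $n+1$, this variable increases by $1$ with probability $sX_n/(n+1)$ and otherwise stays fixed. For $r>-c$ and $x\ge c$, let $g_r(x)=\Gamma(x+r)/\Gamma(x)$. Since $g_r(x+1)=(1+r/x)g_r(x)$,

$$
E[g_r(X_{n+1})\mid\mathcal F_n]=\Bigl(1+\frac{rs}{n+1}\Bigr)g_r(X_n). \tag{7}
$$

Thus $E[g_r(X_n)]=g_r(c)\Pi_n(rs)$, where $rs>-T_0\ge-1$. The function $g_r(x)/x^r$ is positive and continuous on $[c,\infty)$ and tends to $1$, so it is bounded away from zero. Now (3) gives (6).

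By (7) with $r=1$, the sequence $T_n/\Pi_n(s)$ is a martingale. By (6) with $r=2$, it is $L^2$-bounded. This gives the convergence and the mean. By (6) with $r=-c/2$ and Fatou's lemma, $E[U^{-c/2}]<\infty$, so $U>0$ almost surely.

Finally, both colors are present after one trial, so $T_2$ is not constant. The variance of a martingale is non-decreasing, so $U$ is non-degenerate. $\square$

## 3. One dominant color, $K=3$

Let $R$ be given by (2), with $\lambda$, $\boldsymbol\xi$ and $\boldsymbol\pi_Q$ as in Section 2. Write $\boldsymbol S_n=(W_n,B_n)$. As in [3], we assume $W_0+B_0>0$.

**Theorem 3.1 (Bose, Dasgupta and Maulik).** *The urn with replacement matrix (2) has the following properties.*

(i) *$\boldsymbol C_n\boldsymbol1=n+1$.*

(ii) *$\boldsymbol C_n/(n+1)\to(0,0,1)$ almost surely.*

(iii) *$\boldsymbol S_n\boldsymbol1/(n+1)^s\to U$ almost surely and in $L^2$, where $U$ is non-degenerate and almost surely positive.*

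(iv) *$\boldsymbol S_n/(n+1)^s\to U\boldsymbol\pi_Q$ almost surely.*

(v) *For $\lambda<1/2$,*
$$
\frac{\boldsymbol S_n\boldsymbol\xi}{n^{s/2}}\Rightarrow N\Bigl(0,\frac{s^2\lambda^2}{s(1-2\lambda)}\,U\boldsymbol\pi_Q\boldsymbol\xi^2\Bigr).
$$

(vi) *For $\lambda=1/2$,*
$$
\frac{\boldsymbol S_n\boldsymbol\xi}{\sqrt{n^s\log n}}\Rightarrow N\bigl(0,s^2\lambda^2\,U\boldsymbol\pi_Q\boldsymbol\xi^2\bigr).
$$

(vii) *For $\lambda>1/2$, the sequence $\boldsymbol S_n\boldsymbol\xi/\Pi_n(s\lambda)$ is an $L^2$-bounded martingale, and $\boldsymbol S_n\boldsymbol\xi/n^{s\lambda}\to V$ almost surely and in $L^2$, where $V$ is non-degenerate.*

*The same $U$ appears in* (iii)–(vi). *The laws of $U$ and $V$ depend on $\boldsymbol S_0$; indeed, $E[U]=\boldsymbol S_0\boldsymbol1/\Gamma(1+s)$ and $E[V]=\boldsymbol S_0\boldsymbol\xi/\Gamma(1+s\lambda)$.*

**Remark 3.1.** In [3], $Q$ is also assumed aperiodic. The proof below does not need this.

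**Proof of Theorem 3.1.** Put $c=\boldsymbol S_0\boldsymbol1/s$ and take two *independent* urns. The first is the urn of Proposition 2.1 with $\boldsymbol Y_0=\boldsymbol S_0/s$. The second is the urn of Proposition 2.2 with $T_0=sc$. Write $T_n=s(N_n+c)$, so that $N_n$ counts the draws of its first color. We claim that the three-color urn can be realized as

$$
\boldsymbol S_n=s\boldsymbol Y_{N_n},\qquad G_n=n+1-T_n. \tag{8}
$$

The initial value is correct. Condition on $N_0,\dots,N_n$, with $N_n=k$, and on $\boldsymbol Y_0,\dots,\boldsymbol Y_k$. By independence, the probability that $N_{n+1}=k+1$ and that the next draw from $\boldsymbol Y$ has color $i$ is

$$
\frac{s(k+c)}{n+1}\cdot\frac{Y_{k,i}}{k+c}=\frac{S_{n,i}}{n+1},\qquad i=1,2.
$$

In that event, $\boldsymbol S_n$ gains the $i$th row of $sQ$ and $G_n$ gains $1-s$. With the remaining probability, $\boldsymbol S_n$ is unchanged and $G_n$ gains $1$. These are the transitions prescribed by (2), which proves the claim.

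Part (i) is clear. Since $\boldsymbol S_n\boldsymbol1=T_n$, Proposition 2.2 gives (iii) and the value of $E[U]$. Part (ii) follows because $s<1$. In particular,

$$
N_n\sim Un^s/s\to\infty\qquad\text{almost surely}. \tag{9}
$$

Part (iv) now follows from $\boldsymbol S_n=T_n\boldsymbol p_{N_n}$ and Proposition 2.1(i).

For (v) and (vi), condition on the whole sequence $\{N_n\}$. It becomes a deterministic sequence satisfying (9), while the law of $\{\boldsymbol Y_k\}$ is unchanged. By (8) and Proposition 2.1(ii), for almost every such sequence,

$$
\frac{\boldsymbol S_n\boldsymbol\xi}{\sqrt{h(N_n)}}\Rightarrow N(0,s^2\lambda^2\boldsymbol\pi_Q\boldsymbol\xi^2),
\qquad
h(N_n)\sim\begin{cases}\dfrac{Un^s}{s(1-2\lambda)},&\lambda<1/2,\\[2mm] Un^s\log n,&\lambda=1/2.\end{cases}
$$

So (v) and (vi) hold conditionally, with $U$ a constant. Taking expectations of the conditional characteristic functions and using bounded convergence proves both statements.

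For (vii), the transition probabilities give

$$
E[\boldsymbol S_{n+1}\boldsymbol\xi\mid\mathcal F_n]=\Bigl(1+\frac{s\lambda}{n+1}\Bigr)\boldsymbol S_n\boldsymbol\xi,
$$

so $\boldsymbol S_n\boldsymbol\xi/\Pi_n(s\lambda)$ is a martingale. By independence, Proposition 2.1(iii) and (6),

$$
E[(\boldsymbol S_n\boldsymbol\xi)^2]\le s^2A\,E[(N_n+c)^{2\lambda}]=O(n^{2s\lambda}).
$$

By (3), the martingale is $L^2$-bounded, which gives the convergence and the value of $E[V]$. At the second trial, green and non-green draws both have positive conditional probability. A green draw leaves $\boldsymbol S_1\boldsymbol\xi$ unchanged, while color $i\in\{1,2\}$ changes it by $s\lambda\xi_i\ne0$. The martingale therefore has positive variance from time $2$ onwards, and $V$ is non-degenerate. $\square$

**Remark 3.2.** The proof shows that the weak limits in (v) and (vi) hold jointly with $U$. It also identifies the limit in (vii): by (8) and (9), $V=s^{1-\lambda}U^\lambda L$, where the two-color limit $L$ of Proposition 2.1(iii) is independent of $U$.

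## 4. Two dominant colors, $K=3$

We finish with Theorems 4.1 and 4.2 of [3]. Let $W_0>0$ and

$$
R=\begin{pmatrix}s&(1-s)\boldsymbol q\\ \boldsymbol0&P\end{pmatrix},\qquad 0<s<1, \tag{10}
$$

where $\boldsymbol q$ is a probability vector. Here $P$ is a $2\times2$ irreducible stochastic matrix, with stationary distribution $\boldsymbol\pi_P$, non-principal eigenvalue $\lambda$ and corresponding eigenvector $\boldsymbol\xi$. Merging black and green produces the urn (1). So, by Proposition 2.2, $W_n/n^s$ converges to a limit $U$ almost surely and in $L^2$.

Put $\boldsymbol e=(1,0,0)'$. After rescaling $\boldsymbol\xi$ if necessary, there is a vector $\boldsymbol v=(x,\boldsymbol\xi')'$ with

$$
R\boldsymbol v=\lambda\boldsymbol v+\varepsilon\boldsymbol e.
$$

If $R$ is diagonalizable, then $\varepsilon=0$ and $\boldsymbol v$ is an eigenvector. Otherwise $\varepsilon=1$, $\lambda=s$ and $\boldsymbol v$ is a Jordan vector.

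**Theorem 4.1 (Bose, Dasgupta and Maulik).** *For the urn with replacement matrix (10), the following hold.*

(i) *If $\lambda<1/2$, then $\boldsymbol C_n\boldsymbol v/\sqrt n\Rightarrow N\bigl(0,\frac{\lambda^2}{1-2\lambda}\boldsymbol\pi_P\boldsymbol\xi^2\bigr)$.*

(ii) *If $\varepsilon=0$ and $\lambda=1/2$, then $\boldsymbol C_n\boldsymbol v/\sqrt{n\log n}\Rightarrow N(0,\lambda^2\boldsymbol\pi_P\boldsymbol\xi^2)$.*

(iii) *If $\varepsilon=0$ and $\lambda>1/2$, then $\boldsymbol C_n\boldsymbol v/\Pi_n(\lambda)$ is an $L^2$-bounded martingale, and $\boldsymbol C_n\boldsymbol v/n^\lambda$ has a non-degenerate almost sure limit.*

(iv) *If $\varepsilon=1$ and $s\ge1/2$, then $\boldsymbol C_n\boldsymbol v/(n^s\log n)\to U$ almost surely and in $L^2$.*

**Proof.** Apply Lemma 2.1 to $\{\boldsymbol C_n\}$, with $c=1$ and $\boldsymbol u=R\boldsymbol v$. The recursion is now

$$
\boldsymbol C_n\boldsymbol v=(1+\lambda/n)\boldsymbol C_{n-1}\boldsymbol v+\varepsilon W_{n-1}/n+D_n,
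$$

and (5) becomes

$$
\boldsymbol C_n\boldsymbol v=\gamma_n(\boldsymbol C_1\boldsymbol v+M_n)+\varepsilon H_n,
\qquad H_n=\gamma_n\sum_{j=2}^n\frac{W_{j-1}}{j\gamma_j}. \tag{11}
$$

When $\varepsilon=1$, we have $W_{j-1}/\gamma_j\to U/\kappa$ almost surely and in $L^2$. Taking logarithmic averages gives $H_n/(n^s\log n)\to U$ in both senses.

For either value of $\varepsilon$, Lemma 2.1(i) now gives $\boldsymbol p_n\boldsymbol v\to0$ almost surely. Also $\boldsymbol p_n\boldsymbol e\to0$ and $\boldsymbol p_n\boldsymbol1=1$. Since $\boldsymbol e,\boldsymbol v,\boldsymbol1$ form a basis, $\boldsymbol p_n\to\boldsymbol\pi:=(0,\boldsymbol\pi_P)$ almost surely. Further, $\boldsymbol\pi\boldsymbol u=0$ and $\boldsymbol\pi\boldsymbol u^2=\lambda^2\boldsymbol\pi_P\boldsymbol\xi^2$. Parts (i) and (ii) follow from (11) and Lemma 2.1(iii), since $\varepsilon H_n=o(\sqrt n)$ almost surely in these cases.

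In (iii), the recursion gives the martingale property, and (11) with Lemma 2.1(ii) gives the $L^2$ bound. By irreducibility of $P$, black and green are both present after two trials with positive probability. The third trial can then add either $\lambda\xi_1$ or $\lambda\xi_2$ to $\boldsymbol C_2\boldsymbol v$. These values differ, so the limit has positive variance.

In (iv), $\sum_{j\ge2}(\gamma_j\log j)^{-2}<\infty$, so $\sum_{j\ge2}D_j/(\gamma_j\log j)$ converges almost surely. Kronecker's lemma gives $M_n/\log n\to0$ almost surely. The same holds in $L^2$, because $E[M_n^2]=O(\log n)$. Substitution in (11) completes the proof. $\square$
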